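\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3.5cm,right=2.5cm,left=2.5cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\diag}{{\rm diag}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Kronecker sequences along expanding horospheres]{On the equidistribution of Kronecker sequences along expanding horospheres in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Kronecker sequence $m\alpha$, $1\leq m\leq M$, placed on a closed horosphere of $\SL(d+1,\R)/\SL(d+1,\Z)$ whose size is an arbitrary positive power of $M$, equidistributes whenever $\alpha\in\R^d$ is not very well approximable. This answers, in every dimension, a question raised by J. Marklof and A. Str\"ombergsson for horocycles. For all other $\alpha$ we find the critical power. We also show that a single integer vector with no short orthogonal vector, reduced to varying moduli, defines equidistributed lattices. The proof combines a large deviation estimate for Hecke neighbours with a sieve, and this confines the coordinates of the exceptional lattices to a hypersurface of small degree. We then show that the empirical measures give vanishing mass to every such hypersurface.
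\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem of Marklof and Str\"ombergsson and the main results}

Let $d\geq1$, $n=d+1$ and $G=\SL(n,\R)$. We identify $X=G/\SL(n,\Z)$ with the space of lattices of covolume one in $\R^n$, and denote by $\mu$ its invariant probability measure. For $\alpha\in\R^d$ and $T>0$, put
$$
u(\alpha)=\begin{pmatrix}1&0\\ \alpha&I_d\end{pmatrix},\qquad
a_T=\begin{pmatrix}T^{-d}&0\\0&TI_d\end{pmatrix}.
$$
The closed horosphere $\{a_Tu(\beta)\Z^n\mid\beta\in\R^d/\Z^d\}$ equidistributes in $X$ as $T\to\infty$. The following problem asks whether this survives when the horosphere is sampled along a Kronecker sequence.

\begin{prob}\label{problem}
Let $\nu>0$, and let $T=T(M)$ satisfy $T=M^{\nu+o(1)}$. For which $\alpha\in\R^d$ is it true that
\begin{equation}\label{equi}
\lim_{M\to\infty}\frac1M\sum_{m=1}^Mf\bigl(a_Tu(m\alpha)\Z^n\bigr)=\int_Xf\,d\mu
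\end{equation}
for every bounded continuous function $f$ on $X$?
\end{prob}

For $d=1$, the problem is due to J. Marklof and A. Str\"ombergsson \cite{MS03}; see also the problem list \cite{Gor07}. They proved that, for each $\nu$, (\ref{equi}) holds for almost every $\alpha$. For an explicit number such as $\sqrt2$, their method rests on bounds for Fourier coefficients of automorphic forms. In our normalization it covers a part of the range $\nu<1$, and it covers this whole range under the Ramanujan conjecture.

When $\nu$ is very small and $\alpha$ is Diophantine, the points $m\alpha$ remain dense in the horosphere after the expansion, and (\ref{equi}) reduces to the equidistribution of the horosphere. When $\nu$ is large, the number of points is an arbitrarily small power of the volume of the horosphere, and there is no average over $T$. For $d\geq2$, equidistribution is known for the set of all primitive rational points with a given denominator, at the natural height \cite{EMSS16}. We know of no published proof of (\ref{equi}) for an explicit $\alpha$ and large $\nu$.

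Write $|\cdot|$ for the Euclidean norm and $\langle t\rangle$ for the distance from $t\in\R$ to $\Z$. Let $\omega(\alpha)\in[d,\infty]$ be the supremum of those $\omega$ for which $\langle h\cdot\alpha\rangle\leq|h|^{-\omega}$ has infinitely many solutions $h\in\Z^d$. Our first result determines the critical value of $\nu$ for every $\alpha$ and every $d$.

\begin{thm}\label{mainA}
Let $d\geq1$, $\alpha\in\R^d$, $\nu>0$ and $T=M^{\nu+o(1)}$.
\begin{enumerate}
\item[(i)] If $\nu(\omega(\alpha)-d)<1$, then {\rm(\ref{equi})} holds for every bounded continuous $f$.
\item[(ii)] If $\nu(\omega(\alpha)-d)>1$, then all the mass escapes to infinity along a sequence of values of $M$. In particular {\rm(\ref{equi})} fails.
\end{enumerate}
\end{thm}

We make no claim when $\nu(\omega(\alpha)-d)=1$. With Schmidt's theorem \cite{Sch70}, we obtain the following.

\begin{cor}
The equidistribution {\rm(\ref{equi})} holds for all $\nu>0$ if and only if $\omega(\alpha)=d$. In particular, it holds for all $\nu>0$ if $1,\alpha_1,\dots,\alpha_d$ are algebraic and linearly independent over $\Q$.
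\end{cor}

The second result concerns linear congruences. For a lattice $\Lambda\subset\R^n$, let $[\Lambda]\in X$ be its dilate of covolume one. For a primitive vector $a\in\Z^n$, put
$$
L(a,m)=\{y\in\Z^n\mid a\cdot y\equiv0\bmod m\}.
$$
If $m$ is a large prime and $a$ runs over all nonzero residue classes, then the lattices $[L(a,m)]$ are the Hecke points of degree $m$, and they equidistribute \cite{COU01}. We keep $a$ fixed and vary $m$, so that only one Hecke point of each degree is used.

\begin{thm}\label{mainB}
Let $n\geq2$ and $\delta>0$. For each $M$, let $a=a(M)\in\Z^n$ be a primitive vector such that
$$
\log|a|\leq\exp\bigl((\log M)^{1/10}\bigr)
$$
and $a\cdot y\neq0$ for all $y\in\Z^n$ with $0<|y|<M^{1/n+\delta}$. Then, for every bounded continuous $f$,
$$
\lim_{M\to\infty}\frac1M\sum_{m=1}^Mf\bigl([L(a,m)]\bigr)=\int_Xf\,d\mu.
$$
\end{thm}

The exponent $1/n$ cannot be lowered, because an integer vector orthogonal to $a$ belongs to every $L(a,m)$. Some upper bound on $|a|$ is also needed, because these lattices depend only on $a$ modulo $M!$.

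As an example, take $a=(1,c,\dots,c^{n-1})$ with $c$ a positive integer. The first nonzero coordinate of an integer vector orthogonal to $a$ is divisible by $c$. Hence Theorem \ref{mainB} applies to every $c$ with $M^{1/n+\delta}\leq c\leq M^{O(1)}$. These are the lattices of the spectral test for the linear congruential generator with multiplier $c$. Another consequence is that the limit law of \cite{MS13} for circulant graphs needs no randomness in the generators.

\begin{cor}\label{circulant}
Let $a=a(M)$ be as in Theorem \ref{mainB}, and let $D_m$ be the diameter of the Cayley graph of $\Z/m\Z$ with generators $\pm a_1,\dots,\pm a_n$. If $m$ is uniform in $\{1,\dots,M\}$, then $m^{-1/n}D_m$ converges in law to the $\ell^1$ covering radius of a $\mu$-random lattice.
\end{cor}

\subsection{Hecke operators on congruence covers of $X$}

The one deep result we use is the spectral gap of Hecke operators. For a squarefree integer $Q$, let $X_Q$ be the space of pairs $(x,x')$, where $x\in X$ and $x'$ is a sublattice of index $Q$ in $x$. The sublattices of index $Q$ in $\Z^n$ are
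$$
\Z^n(\rho)=\{y\in\Z^n\mid\rho y\equiv0\bmod Q\},\qquad\rho\in\PP^{n-1}(\Z/Q\Z).
$$
Here and below, points of projective space are written as rows. The group $\SL(n,\Z)$ permutes these sublattices transitively. So $X_Q$ is a homogeneous space of $G$, and it covers $X=X_1$ with degree at most $Q^n$. Let $\mu_Q$ be its invariant probability measure.

For a prime $\ell\nmid Q$, the {\it $\ell$-neighbours} of $(x,x')$ are the points $\ell^{-1/n}(y,y\cap x')$, where $y$ runs over the sublattices of index $\ell$ in $x$. Let $\mathcal T_\ell$ be the operator which averages a function over the $\ell$-neighbours. It commutes with the action of $G$.

\begin{thm}[see \cite{COU01,GJ78,Oh02}]\label{gap}
There is a constant $C$, depending only on $n$, such that
$$
\Bigl\|\mathcal T_\ell\psi-\int\psi\,d\mu_Q\Bigr\|_2\leq C\ell^{-1/4}\|\psi\|_2
$$
for all squarefree $Q$, all primes $\ell\nmid Q$ and all $\psi\in L^2(X_Q,\mu_Q)$.
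\end{thm}

We recall why this standard estimate is uniform in $Q$. We have $X_Q=\R_{>0}K_Q\backslash\GL(n,\A)/\GL(n,\Q)$, where $K_Q<\GL(n,\widehat\Z)$ is the stabilizer of a sublattice of index $Q$. This group contains $\GL(n,\Z_\ell)$, and $\det K_Q=\widehat\Z^\times$. By strong approximation, a function of mean zero on $X_Q$ is therefore a $\GL(n,\Z_\ell)$-fixed vector which is orthogonal to all $\SL(n,\Q_\ell)$-invariant vectors. The bound for its matrix coefficients is local at $\ell$. It is given by \cite{Oh02} for $n\geq3$, and by the bound towards the Ramanujan conjecture in \cite{GJ78} for $n=2$.

\subsection{The empirical measures of congruence sublattices}

Both main results come from one statement. Let $\Lambda\subset\R^n$ be a lattice and $\phi$ a primitive vector of the dual lattice $\Lambda^*$. The sublattice
$$
\Lambda_m=\{v\in\Lambda\mid\phi\cdot v\equiv0\bmod m\}
$$
has index $m$, and we put $x_m=[\Lambda_m]$. We write $\E$ for the average over a finite set. In particular, $\E_{m\leq N}$ is the average over the positive integers $m\leq N$.

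\begin{thm}\label{general}
Fix $n\geq2$ and $\delta>0$. Consider a sequence of triples $(M,\Lambda,\phi)$ in which $M\to\infty$, $\Lambda$ has covolume $1/M$, and $\phi\in\Lambda^*$ is primitive. Assume that
\begin{enumerate}
\item[(a)] every nonzero $v\in\Lambda$ with $\phi\cdot v=0$ satisfies $|v|\geq M^\delta$,
\item[(b)] every nonzero $w\in\Lambda^*$ satisfies $|w|\geq M^\delta$,
\item[(c)] $\log|\phi|\ll\exp((\log M)^{1/10})$.
\end{enumerate}
If $N\leq M$ and $N=M^{1-o(1)}$, then the empirical measures $\E_{m\leq N}\delta_{x_m}$ converge weakly to $\mu$.
\end{thm}

Here is the idea of the proof. In a reduced basis of $\Lambda_k$, the linear form $\phi/k$ is an integer row $r_k$. For a prime $\ell$, the residue of $r_k$ modulo $\ell$ tells us which neighbour of $x_k$ the lattice $x_{k\ell}$ is. If equidistribution fails, then many $r_k$ lie, for many $\ell$, in a very small proportion of the residue classes. For $n=2$, Gallagher's larger sieve shows that there are few such rows. For $n\geq3$ this is false, as the rational points of any hypersurface show. We prove that hypersurfaces are the only obstruction, and then that the $r_k$ cannot concentrate on a hypersurface.

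Several ingredients are borrowed. We use the Tur\'an--Kubilius inequality as in \cite{Kat86,BSZ13}. Playing a large deviation estimate against a weak upper bound goes back to Linnik; see \cite{EMV13}. Hoeffding's inequality over many primes is used in a similar way by Tao \cite{Tao16}, and translations at many split primes are used for torus orbits in the recent work of Kim \cite{Kim26}. The sieve is a version of the larger sieve \cite{Gal71} and of the polynomial method of Helfgott and Venkatesh \cite{HV09} and Walsh \cite{Wal12}. Intersecting a variety with its Hecke translates is familiar from work on the Andr\'e--Oort conjecture \cite{KY14}.

Section \ref{sec2} deduces the main results from Theorem \ref{general}, and reduces that theorem to the statement about hypersurfaces, Theorem \ref{nonconc}. Section \ref{sec3} contains the proof of Theorem \ref{nonconc}.

\section{Equidistribution of the empirical measures}\label{sec2}

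\subsection{Deduction of the main results}

In this subsection we assume Theorem \ref{general}.

\begin{proof}[Proof of Theorem \ref{mainA}]
(i) Take
$$
\Lambda=\Bigl\{\Bigl(\frac{k}{MT^d},\,T(k\alpha+p)\Bigr)\Bigm| k\in\Z,\ p\in\Z^d\Bigr\},\qquad\phi=(MT^d,0,\dots,0).
$$
Then $\Lambda$ has covolume $1/M$, and
$$
\Lambda^*=\bigl\{\bigl(MT^d(j-h\cdot\alpha),\,h/T\bigr)\bigm| j\in\Z,\ h\in\Z^d\bigr\}.
$$
Choose $\omega>\omega(\alpha)$ and $0<\delta<\nu$ such that $\nu(\omega-d)+\delta(\omega+1)<1$. Conditions (a) and (c) are clear. For (b), only the vectors with $0<|h|<TM^\delta$ need to be considered. For these,
$$
MT^d\langle h\cdot\alpha\rangle\gg MT^d(TM^\delta)^{-\omega}=M^{1-\nu(\omega-d)-\delta\omega+o(1)},
$$
and so (b) holds for large $M$.

We apply Theorem \ref{general} with $N=sM$ for each fixed $s\in(0,1]$. It follows that the pairs $(m/M,x_m)$, $m\leq M$, equidistribute in $(0,1]\times X$ for the product of the Lebesgue measure and $\mu$. Moreover,
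$$
a_Tu(m\alpha)\Z^n=b(m/M)x_m,\qquad\text{where }b(s)=s^{1/n}\diag(s^{-1},1,\dots,1)\in G.
$$
The function $(s,x)\mapsto f(b(s)x)$ is bounded and continuous, and $\mu$ is $G$-invariant. This gives (\ref{equi}).

(ii) Choose $\omega<\omega(\alpha)$ and $\eta>0$ with $(1+\eta)(d+1/\nu)<\omega$. There are infinitely many $h\in\Z^d$ such that $|j-h\cdot\alpha|\leq|h|^{-\omega}$ for some $j\in\Z$. For such $h$, put $M=\lceil|h|^{(1+\eta)/\nu}\rceil$, so that $T=|h|^{1+\eta+o(1)}$. The dual of $a_Tu(m\alpha)\Z^n$ contains the nonzero vector $(mT^d(j-h\cdot\alpha),h/T)$. Its length tends to zero uniformly in $m\leq M$. Hence all these lattices eventually lie outside any given compact set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
We may assume that $\delta\leq1/n$. Apply Theorem \ref{general} with $\Lambda=M^{-1/n}\Z^n$, $\phi=M^{1/n}a$ and $N=M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{circulant}]
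The map $y\mapsto a\cdot y$ identifies $\Z^n/L(a,m)$ with $\Z/m\Z$. Thus $D_m$ is the largest $\ell^1$ distance from a point of $\Z^n$ to $L(a,m)$. It differs from the $\ell^1$ covering radius of $L(a,m)$ by at most $n/2$. Since the covering radius is continuous on $X$, the claim follows from Theorem \ref{mainB}.
\end{proof}

\subsection{Coordinates and factorization}\label{coord}

From now on we work along a sequence as in Theorem \ref{general}. All objects not declared to be fixed may vary along the sequence, and inequalities are asserted for large $M$. Implied constants may depend on the fixed data. We call $N$ {\it admissible} if $N\leq M$ and $N=M^{1-o(1)}$. Put
$$
\lambda=\log M,\qquad\Delta=\exp(\lambda^{1/8}),\qquad H=\Delta|\phi|.
$$
By (c), we have
\begin{equation}\label{logH}
\log(nH)\leq\Delta.
\end{equation}
Let $G_\Delta$ be the set of $g\in G$ with $\|g\|\leq\Delta$ and $\|g^{-1}\|\leq\Delta$, where $\|\cdot\|$ is the operator norm. A positive integer $m$ is {\it good} if $m\leq M$ and $x_m\in G_\Delta\Z^n$.

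\begin{lem}\label{good}
If $N$ is admissible, then all but $o(N)$ of the integers $m\leq N$ are good.
\end{lem}

\begin{proof}
Put $\eta=\exp(-\lambda^{1/9})$. Suppose that $x_m$ has no nonzero vector of length at most $\eta$. By reduction theory, $x_m=g\Z^n$ for some $g\in G$ with $\|g^{\pm1}\|\ll\eta^{-O(1)}$, and so $m$ is good. Hence every $m\leq N$ which is not good divides $\phi\cdot v$ for some $v\in\Lambda$ with
$$
0<|v|\leq\tau,\qquad\text{where }\tau=\eta(N/M)^{1/n}=M^{-o(1)}.
$$
By (b) and the transference theorem \cite[Chapter VIII]{Cas59}, $\Lambda$ has a fundamental domain of diameter $O(M^{-\delta})$. The number of such $v$ is therefore $O(M\tau^n)=O(\eta^nN)$. By (a), each of them satisfies $0<|\phi\cdot v|\leq|\phi|$.

By the Hardy--Ramanujan theorem, all but $o(N)$ of the integers $m\leq N$ have at most $2\log\lambda$ prime factors, counted with multiplicity. The number of divisors of this kind of a given $\phi\cdot v$ is at most
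$$
(1+\log_2|\phi|)^{2\log\lambda}\leq\exp(3\lambda^{1/10}\log\lambda)=o(\eta^{-n}).
$$
The lemma follows.
\end{proof}

For each good $m$, choose $g_m\in G_\Delta$ with $x_m=g_m\Z^n$. Put
$$
B_m=(m/M)^{1/n}g_m,\qquad r_m=m^{-1}\,{}^t\phi\,B_m.
$$
Then $\Lambda_m=B_m\Z^n$. As $\phi\cdot\Lambda_m=m\Z$, the row $r_m$ is a primitive integer vector. It satisfies $|r_m|\leq H$, and we write $[r_m]$ for its image in $\PP^{n-1}$. For good $k$ and every positive integer $q$, we have
\begin{equation}\label{branch}
\Lambda_{kq}=B_k\{y\in\Z^n\mid r_ky\equiv0\bmod q\}.
\end{equation}
Condition (a), applied to $v=B_ky$, shows that
\begin{equation}\label{noshort}
y\in\Z^n\setminus\{0\}\ \text{ and }\ r_ky=0\quad\Longrightarrow\quad|y|\geq M^\delta/\Delta.
\end{equation}

The next lemma extracts a prime factor from $m$. A {\it window of scale $Y$} is a set of at least $Y/\lambda^3$ primes contained in $(e^{-1/\lambda}Y,Y]$. For fixed $0<\theta_1<\theta_2<1$, put
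$$
J(\theta_1,\theta_2)=[\exp(\lambda^{\theta_1}),\exp(\lambda^{\theta_2})].
$$

\begin{lem}\label{TK}
Let $N$ be admissible, and let $c_m\in[-1,1]$ for $m\leq N$. Then there is a window $\mathcal P\subset J(\theta_1,\theta_2)$, of some scale $Y\in J(\theta_1,\theta_2)$, such that
$$
\E_{m\leq N}c_m\leq\E_{k\leq N/Y}\E_{p\in\mathcal P}c_{kp}+o(1).
$$
Moreover, $N/Y$ is admissible.
\end{lem}

\begin{proof}
Consider the intervals $(e^{(i-1)/\lambda},e^{i/\lambda}]$, $i\in\Z$, which lie in $J(\theta_1,\theta_2)$. There are at most $\lambda^2$ of them. Discard those which contain too few primes to form a window. The reciprocals of the discarded primes have sum $O(1/\lambda)$. Let $\mathcal R$ be the set of primes in the remaining intervals. By Mertens' theorem,
$$
\sigma:=\sum_{p\in\mathcal R}\frac1p=(\theta_2-\theta_1)\log\lambda+O(1).
$$
The Tur\'an--Kubilius inequality gives $\E_{m\leq N}(\sum_{p\in\mathcal R}1_{p\mid m}-\sigma)^2\ll\sigma$. By the Cauchy--Schwarz inequality,
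$$
\E_{m\leq N}c_m=\frac1\sigma\sum_{p\in\mathcal R}\frac1p\cdot\frac pN\sum_{k\leq N/p}c_{kp}+o(1).
$$
If $p$ lies in a window of scale $Y$, then $p=(1+O(1/\lambda))Y$, and so
$$
\frac pN\sum_{k\leq N/p}c_{kp}=\E_{k\leq N/Y}c_{kp}+o(1)
$$
uniformly in $p$. Up to $o(1)$, the average $\E_{m\leq N}c_m$ is thus a convex combination of the double averages attached to the windows. We take the largest of these. The last assertion holds because $Y=M^{o(1)}$.
\end{proof}

\subsection{Reduction to three estimates}\label{reduction}

We now state the three estimates from which Theorem \ref{general} follows. By the {\it degree} of an algebraic subset of $\PP^{n-1}(\C)$, we mean the sum of the degrees of its irreducible components.

\begin{thm}\label{nonconc}
Fix $\theta<1$. Let $N$ be admissible, and let $Z$ be a proper algebraic subset of $\PP^{n-1}(\C)$ of degree at most $\exp(\lambda^\theta)$. Then the number of good $m\leq N$ with $[r_m]\in Z$ is $o(N)$.
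\end{thm}

For the second estimate, fix a function $f:X\to[-1,1]$ which is continuous, is constant outside a compact set, and satisfies $\int f\,d\mu=0$. Fix $0<\varepsilon<1$, and fix an open neighbourhood $U$ of the identity in $G$ such that $|f(ux)-f(x)|\leq\varepsilon$ for all $u\in U$ and $x\in X$. Put $R=\lfloor\lambda^{1/7}\rfloor$, and let $Q$ be a product of $R$ distinct primes in $J(1/7,1/6)$. Then
\begin{equation}\label{sizeQ}
\log Q\leq\lambda^{13/42}.
\end{equation}
If $(x,x')\in X_Q$ and $p\mid Q$, then $px+x'$ is the unique sublattice of index $p$ in $x$ which contains $x'$. We define
$$
\Phi(x,x')=\frac1R\sum_{p\mid Q}f([px+x']).
$$
This function satisfies $|\Phi|\leq1$ and
\begin{equation}\label{contPhi}
|\Phi(u\xi)-\Phi(\xi)|\leq\varepsilon\qquad(u\in U,\ \xi\in X_Q).
\end{equation}

\begin{prop}\label{LD}
For large $M$, the following holds for all $Q$ as above. Let $\ell\geq\exp(\lambda^{1/3})$ be a prime, and let $\xi=(g\Z^n,x')\in X_Q$ with $g\in G_\Delta$. Then the proportion of the $\ell$-neighbours of $\xi$ at which $|\Phi|>3\varepsilon$ is at most $\Delta^{-3n}$.
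\end{prop}

\begin{prop}\label{sieve}
Let $L\geq\exp(\lambda^{1/3})$, and let $\mathcal L$ be a set of primes in $(L/2,L]$. For each $\ell\in\mathcal L$, let $\Omega_\ell$ be a subset of $\PP^{n-1}(\F_\ell)$ with $|\Omega_\ell|\leq\Delta^{-2n}L^{n-1}$. Then there is a nonzero form $F$ of degree at most $L$ with the following property. If $r\in\Z^n$ is primitive, $|r|\leq H$, and $r\bmod\ell\in\Omega_\ell$ for at least $L/\Delta$ primes $\ell\in\mathcal L$, then $F(r)=0$.
\end{prop}

The two propositions are proved in Subsections \ref{subLD} and \ref{subsieve}. We first explain how the three estimates fit together.

\begin{proof}[Proof of Theorem \ref{general}]
It suffices to show that $\E_{m\leq N}f(x_m)\leq5\varepsilon+o(1)$ for all $f$ and $\varepsilon$ as above. Indeed, applying this to $\pm f$ gives convergence on $C_c(X)$, and the limit $\mu$ is a probability measure.

We apply Lemma \ref{TK} twice. This gives windows $\mathcal P\subset J(1/7,1/6)$ and $\mathcal L\subset J(1/3,1/2)$, of scales $P$ and $L$, such that
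$$
\E_{m\leq N}f(x_m)\leq\E_{p\in\mathcal P}\E_{k\leq N'}\E_{\ell\in\mathcal L}f(x_{k\ell p})+o(1),
$$
where $N'=N/(PL)$ is admissible. Keep the $R$ primes $p\in\mathcal P$ for which the inner double average is largest, and let $Q$ be their product. Put $\xi_m=(M/m)^{1/n}(\Lambda_m,\Lambda_{mQ})\in X_Q$. Since $p\Lambda_m+\Lambda_{mQ}=\Lambda_{mp}$ for $p\mid Q$, we obtain
\begin{equation}\label{afterTK}
\E_{m\leq N}f(x_m)\leq\E_{k\leq N'}\E_{\ell\in\mathcal L}\Phi(\xi_{k\ell})+o(1).
\end{equation}

Choose a $(c/\Delta)$-net $\mathcal G\subset G_\Delta$ with $|\mathcal G|\ll\Delta^{2n^2}$, where the fixed $c>0$ is so small that $G_\Delta\subset U\mathcal G$. For $g\in\mathcal G$ and $\rho\in\PP^{n-1}(\Z/Q\Z)$, the $\ell$-neighbours of $(g\Z^n,g\Z^n(\rho))$ are
$$
\xi(g,\rho,\ell,b)=\ell^{-1/n}g\bigl(\Z^n(b),\,\Z^n(b)\cap\Z^n(\rho)\bigr),\qquad b\in\PP^{n-1}(\F_\ell).
$$
Let $\Omega_\ell(g,\rho)$ be the set of $b$ with $|\Phi(\xi(g,\rho,\ell,b))|>3\varepsilon$. By Proposition \ref{LD},
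$$
|\Omega_\ell(g,\rho)|\leq2L^{n-1}\Delta^{-3n}\leq\Delta^{-2n}L^{n-1}.
$$
Proposition \ref{sieve} then gives a form $F_{g,\rho}$. Let $Z$ be the union of the zero sets of these forms. By (\ref{sizeQ}),
$$
\deg Z\leq L\,|\mathcal G|\,Q^n\leq\exp(\lambda^{2/3}).
$$
Lemma \ref{good} and Theorem \ref{nonconc} show that all but $o(N')$ of the integers $k\leq N'$ are good and satisfy $[r_k]\notin Z$.

Take such a $k$. Write $g_k=ug$ with $u\in U$ and $g\in\mathcal G$, and let $\rho=r_k\bmod Q$. For $\ell\in\mathcal L$, the identity (\ref{branch}) gives
$$
\xi_{k\ell}=u\,\xi(g,\rho,\ell,r_k\bmod\ell).
$$
Since $F_{g,\rho}(r_k)\neq0$, the number of $\ell\in\mathcal L$ with $r_k\bmod\ell\in\Omega_\ell(g,\rho)$ is less than $L/\Delta\leq\varepsilon|\mathcal L|$. For all other $\ell$, (\ref{contPhi}) gives $|\Phi(\xi_{k\ell})|\leq4\varepsilon$. Hence $\E_{\ell\in\mathcal L}\Phi(\xi_{k\ell})\leq5\varepsilon$. Inserting this into (\ref{afterTK}) finishes the proof.
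\end{proof}

\subsection{Large deviations for Hecke neighbours}\label{subLD}

\begin{proof}[Proof of Proposition \ref{LD}]
Let $\mathcal B=\{|\Phi|>2\varepsilon\}\subset X_Q$. We first bound $\mu_Q(\mathcal B)$. Conditionally on $x$, the sublattices $px+x'$, $p\mid Q$, are independent by the Chinese remainder theorem. Each is uniform among the sublattices of index $p$. The conditional mean of $\Phi$ is therefore $R^{-1}\sum_{p\mid Q}\mathcal T_pf(x)$. By Theorem \ref{gap} on $X$, this function has $L^2$ norm at most $C\exp(-\lambda^{1/7}/4)$. We apply Chebyshev's inequality to the conditional mean, and Hoeffding's inequality to the deviation from it. This gives
\begin{equation}\label{measB}
\mu_Q(\mathcal B)\leq C^2\varepsilon^{-2}\exp(-\lambda^{1/7}/2)+2\exp(-R\varepsilon^2/2).
\end{equation}

Let $\beta$ be the proportion in the statement. By (\ref{contPhi}), we have $\mathcal T_\ell1_{\mathcal B}\geq\beta$ on the whole set $U\xi$. We average over this set, and use the Cauchy--Schwarz inequality and Theorem \ref{gap}. We obtain
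$$
\beta\leq\mu_Q(\mathcal B)+C\ell^{-1/4}\mu_Q(U\xi)^{-1/2}.
$$
Since $g\in G_\Delta$, the map $u\mapsto ug\Z^n$ is injective on a ball of radius $\gg\Delta^{-2}$ around the identity. Hence $\mu_Q(U\xi)\gg Q^{-n}\Delta^{-2n^2}$. By (\ref{sizeQ}) and $13/42<1/3$, the last term above is at most $\exp(-\lambda^{1/3}/5)$. Both this quantity and the right side of (\ref{measB}) are smaller than any fixed power of $1/\Delta$.
\end{proof}

\subsection{The sieve}\label{subsieve}

\begin{proof}[Proof of Proposition \ref{sieve}]
Put $t=L/\Delta$ and $D=\lfloor L/\Delta^2\rfloor$. Consider the forms of degree $D$ in $n$ variables with integer coefficients in $[0,e^t]$. The logarithm of their number is at least
$$
t\binom{D+n-1}{n-1}\geq\frac{L^n}{(n-1)!\,\Delta^{2n-1}}.
$$
Choose a representative in $\F_\ell^n$ of each point of each $\Omega_\ell$, and list the values of a form at all these representatives. Since $\sum_{\ell\in\mathcal L}\log\ell\leq2L$, the logarithm of the number of possible lists is at most $2L^n\Delta^{-2n}$. So two of our forms have the same list. Their difference $F$ is nonzero, has coefficients bounded by $e^t$, and vanishes modulo $\ell$ on $\Omega_\ell$ for every $\ell\in\mathcal L$.

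Let $r$ be as in the statement. By (\ref{logH}), $|F(r)|\leq e^t(nH)^D\leq e^{2t}$. On the other hand, $F(r)$ is divisible by at least $t$ distinct primes, each larger than $e^2$. Hence $F(r)=0$.
\end{proof}

\section{Proof of Theorem \ref{nonconc}}\label{sec3}

We argue by induction on the dimension of $Z$. If $Z$ contains a positive proportion of the points $[r_m]$, we shall find one variety through $[r_k]$ which is carried to one component of $Z$ by integer matrices with many different prime determinants. This is ruled out by two different arguments, according as the variety lies in a hyperplane or not.

Increasing $\theta$ if necessary, we assume that $1/2\leq\theta<1$. Put $E=\exp(\lambda^\theta)$. Each of $\lambda$, $\Delta$ and $\log H$ is at most $E$. In this section, exponents written $O(1)$ depend only on $n$. We use B\'ezout's inequality $\deg(Z_1\cap Z_2)\leq\deg Z_1\deg Z_2$ freely.

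Let $q$ be a prime such that $k$ and $kq$ are good. The matrix
$$
A(k,q)=B_k^{-1}B_{kq}=q^{1/n}g_k^{-1}g_{kq}
$$
has integer entries and determinant $q$. Writing $A=A(k,q)$, we have from the definitions and (\ref{branch}) that
\begin{gather}
r_kA=q\,r_{kq},\qquad A\Z^n=\{y\in\Z^n\mid r_ky\equiv0\bmod q\},\label{Aalg}\\
\|A\|\leq\Delta^2q^{1/n},\qquad\|A\|\,\|A^{-1}\|\leq\Delta^4.\label{Anorm}
\end{gather}
Matrices act on $\PP^{n-1}$ from the right.

For a nonempty proper irreducible subvariety $W$ of $\PP^{n-1}(\C)$, let $e(W)$ be the least degree of a nonzero form which vanishes on $W$. A generic projection shows that $1\leq e(W)\leq\deg W$. Let $I(W)$ be the lattice of integer forms of degree $e(W)$ which vanish on $W$. Put $S=\{[r_m]\mid m\text{ good}\}$. We call $W$ {\it essential} if $\deg W\leq E$ and every complex form of degree at most $E$ which vanishes on $W\cap S$ vanishes on $W$.

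\begin{lem}\label{essential}
Let $W$ be essential.
\begin{enumerate}
\item[(i)] The lattice $I(W)$ spans the space of complex forms of degree $e(W)$ vanishing on $W$. It has a basis whose coefficients are bounded by $\exp(E^{O(1)})$.
\item[(ii)] Suppose that $e(W)\geq2$. Then, for all but $E^{O(1)}$ primes $q$, no element of $I(W)\setminus qI(W)$ reduces modulo $q$ to a multiple of a nonzero linear form over $\F_q$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $e=e(W)$, and let $\mathcal S_i$ be the lattice of integer forms of degree $i$ in $n$ variables.

(i) The space in question is defined by the equations $F(r_m)=0$ with $[r_m]\in W$. These are linear equations in $E^{O(1)}$ unknowns, with integer coefficients bounded by $H^e$. So the space is defined over $\Q$. Take a maximal independent subsystem. By Hadamard's inequality, the covolume of $I(W)$ is at most $\exp(E^{O(1)})$. A lattice of rank $s$ has a basis for which the product of the lengths is at most $2^{s^2}$ times the covolume. As nonzero integer vectors have length at least one, such a basis has the required size.

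(ii) For a linear form $t$, consider the linear map
$$
\Theta_t:\mathcal S_{e-1}\oplus I(W)\longrightarrow\mathcal S_e,\qquad(F_1,F)\longmapsto tF_1+F.
$$
After extension of scalars to $\C$, it is injective for every nonzero complex $t$. Indeed, suppose that $tF_1$ vanishes on $W$. The form $t$ does not vanish on $W$, because $e\geq2$. By irreducibility $F_1$ vanishes on $W$, and the minimality of $e$ gives $F_1=0$.

Write $\Theta_t$ as a matrix, using monomials and the basis from (i). Its maximal minors are forms of degree $s={\rm rank}\,\mathcal S_{e-1}\leq E^{O(1)}$ in the $n$ coefficients of $t$. Their coefficients are integers bounded by $\exp(E^{O(1)})$. We have just seen that they have no common zero in $\PP^{n-1}(\C)$. Hence $n$ generic linear combinations of them form a regular sequence. By Macaulay's bound, the ideal they generate contains all forms of degree $ns$.

We can therefore choose products of a minor and a monomial which form a basis of the rational forms of degree $ns$. The determinant $\mathcal D$ of this basis, relative to the monomials, is a nonzero integer with $|\mathcal D|\leq\exp(E^{O(1)})$. So $\mathcal D$ has at most $E^{O(1)}$ prime factors. If $q\nmid\mathcal D$, the chosen products remain a basis modulo $q$, and so the minors have no common zero in $\PP^{n-1}(\F_q)$. Then $\Theta_t$ is injective modulo $q$ for every nonzero $t$ over $\F_q$. This proves (ii).
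\end{proof}

The next two lemmas share a setting. Fix $\theta<\theta_1<\theta_2<1$, and let $Y\in J(\theta_1,\theta_2)$. Thus $Y$ exceeds every fixed power of $E$, while $Y=M^{o(1)}$. Let $W$ be essential, let $V$ be an irreducible variety, and let $k$ be good. We consider the following condition.

\smallskip
\begin{enumerate}
\item[$(*)$] We have $[r_k]\in V$. Moreover, there is a set $\mathcal Q$ of at least $Y^{1/2}$ primes $q\leq Y$ such that, for every $q\in\mathcal Q$, the integer $kq$ is good and $VA(k,q)=W$.
\end{enumerate}
\smallskip

Under $(*)$ we abbreviate $A(k,q)$ to $A_q$. By (\ref{Anorm}), $\|A_q\|\leq Y$. We have $e(V)=e(W)$, and the substitution $F(x)\mapsto F(xA_q)$ maps $I(W)$ onto a sublattice of finite index in $I(V)$.

\begin{lem}\label{linear}
If $e(W)=1$, then $(*)$ does not hold.
\end{lem}

\begin{proof}
Suppose that it holds. We identify the linear form $x\mapsto xw$ with the column $w$. Then $I(W)$ and $I(V)$ are nonzero sublattices of $\Z^n$, and $A_qI(W)\subset I(V)$. Every $w'\in I(V)$ satisfies $r_kw'=0$, and so lies in $A_q\Z^n$ by (\ref{Aalg}). It follows that $A_qI(W)=I(V)$ for all $q\in\mathcal Q$.

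Let $w$ and $w'$ be shortest nonzero vectors of $I(W)$ and $I(V)$. By (\ref{Anorm}),
$$
|A_qw|\leq\|A_q\|\,|A_q^{-1}w'|\leq\Delta^4|w'|.
$$
By packing, $I(V)$ has at most $(3\Delta^4)^n$ vectors of length at most $\Delta^4|w'|$. So there is a subset $\mathcal Q'\subset\mathcal Q$ with $|\mathcal Q'|\geq Y^{1/3}$ on which $A_qw$ is constant.

Choose $q_0\in\mathcal Q'$. The linear system
$$
(A_q-A_{q_0})y=0\qquad(q\in\mathcal Q')
$$
has the nonzero solution $w$, which may be very long. However, the coefficients of the system are integers bounded by $2Y$. By Cramer's rule it also has a nonzero integer solution $y$ with $|y|\ll Y^{n-1}$. Put $y'=A_{q_0}y$, so that $0<|y'|\ll Y^n$. For every $q\in\mathcal Q'$, (\ref{Aalg}) gives
$$
r_ky'=r_kA_qy\equiv0\bmod q.
$$
The integer $r_ky'$ is $O(HY^n)$, and it is divisible by at least $Y^{1/3}$ distinct primes. It is therefore zero. Since $|y'|\leq M^{o(1)}$, this contradicts (\ref{noshort}).
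\end{proof}

In the remaining case, we show that $[r_k]$ is a vertex of a cone containing $V$. For a row $z$, write $\partial_z=\sum_iz_i\,\partial/\partial x_i$.

\begin{lem}\label{cone}
Suppose that $e(W)\geq2$ and that $(*)$ holds. If $F_0\in I(V)$ has coefficients bounded by $\exp(E^{O(1)})$, then the polynomial $\partial_{r_k}F_0$ is zero.
\end{lem}

\begin{proof}
Let $q\in\mathcal Q$ be a prime which is not exceptional in Lemma \ref{essential}(ii). The matrix $A_q$ has rank $n-1$ modulo $q$. So the polynomial $F(xA_q)$ is zero modulo $q$ only if the reduction of $F$ is a multiple of the linear form defining the row space of $A_q$ modulo $q$. For $F\in I(W)$, this forces $F\in qI(W)$. The substitution therefore induces an injective map
$$
I(W)/qI(W)\longrightarrow I(V)/qI(V).
$$
The two spaces have the same dimension, so the map is surjective. Hence $F_0(x)\equiv F(xA_q)\bmod q$ for some $F\in I(W)$. Since $r_kA_q\equiv0\bmod q$, the chain rule gives $\partial_{r_k}F_0\equiv0\bmod q$.

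Each coefficient of $\partial_{r_k}F_0$ is thus divisible by at least $Y^{1/2}-E^{O(1)}$ distinct primes. It is also bounded by $\exp(E^{O(1)})$, because $|r_k|\leq H$. So it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonconc}]
We prove, by induction on $j=-1,0,\dots,n-2$, that the theorem holds whenever $\dim Z\leq j$. The inductive statement covers all fixed $\theta<1$, all admissible $N$, and all subsequences of our sequence. For $j=-1$, the set $Z$ is empty.

Let $j\geq0$. If $W$ is a component of $Z$ of dimension $j$ which is not essential, then $W\cap S$ lies in an algebraic set of dimension at most $j-1$ and degree at most $E\deg W$. These sets, together with the components of dimension less than $j$, have total degree at most $E^2$. By the inductive hypothesis with a larger exponent, they account for $o(N)$ values of $m$. We may therefore assume that every component of $Z$ is essential and has dimension $j$.

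Suppose that the conclusion fails. After passing to a subsequence, there is a fixed $\gamma>0$ such that at least $\gamma N$ good integers $m\leq N$ satisfy $[r_m]\in Z$. Fix $\theta<\theta_1<\theta_2<\theta_3<1$. Apply Lemma \ref{TK} to the indicator function $c_m$ of these integers. We obtain a window $\mathcal P$ of scale $Y\in J(\theta_1,\theta_2)$ such that
\begin{equation}\label{manypairs}
\E_{k\leq N/Y}\E_{q\in\mathcal P}c_{kq}\geq\gamma-o(1).
\end{equation}

Let $\mathcal V$ be the family of all varieties $WA^{-1}$, where $W$ is a component of $Z$ and $A$ is a nonsingular integer matrix with $\|A\|\leq Y$. Its members are irreducible of dimension $j$, and the sum of their degrees is at most $E(3Y)^{n^2}$.

For each $V\in\mathcal V$ with $e(V)\geq2$, choose a representation $V=WA^{-1}$ and an element $F$ of the basis of $I(W)$ in Lemma \ref{essential}(i). Put $F_V(x)=F(xA)$. This is a nonzero element of $I(V)$. Its coefficients are bounded by $\exp(E^{O(1)})$, since $\log Y\leq E$. The set
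$$
K_V=\{[z]\in\PP^{n-1}(\C)\mid\partial_zF_V=0\text{ as a polynomial}\}
$$
is a proper linear subspace, possibly empty. It does not contain $V$, because $e(V)\geq2$. Now define
$$
Z'=\bigcup_{\substack{V,V'\in\mathcal V\\ V\neq V'}}(V\cap V')\ \cup\bigcup_{\substack{V\in\mathcal V\\ e(V)\geq2}}(V\cap K_V).
$$
Then $\dim Z'\leq j-1$ and $\deg Z'\leq Y^{O(1)}\leq\exp(\lambda^{\theta_3})$. By Lemma \ref{good} and the inductive hypothesis, all but $o(N/Y)$ of the integers $k\leq N/Y$ are good and satisfy $[r_k]\notin Z'$.

In view of (\ref{manypairs}), we can choose such a $k$ with $c_{kq}=1$ for at least $\gamma|\mathcal P|/2$ primes $q\in\mathcal P$. The set $Z$ has at most $E$ components. So there are a component $W$ and a set $\mathcal Q\subset\mathcal P$ with
$$
|\mathcal Q|\geq\frac{\gamma Y}{2\lambda^3E}\geq Y^{1/2},
$$
such that $kq$ is good and $[r_{kq}]\in W$ for all $q\in\mathcal Q$. By (\ref{Aalg}) and (\ref{Anorm}), each variety $WA(k,q)^{-1}$ with $q\in\mathcal Q$ belongs to $\mathcal V$ and contains $[r_k]$. Since $[r_k]\notin Z'$, only one member $V$ of $\mathcal V$ contains $[r_k]$. Thus $VA(k,q)=W$ for all $q\in\mathcal Q$, and $(*)$ holds.

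Lemma \ref{linear} now shows that $e(V)=e(W)\geq2$. Lemma \ref{cone}, applied to $F_V$, then gives $[r_k]\in V\cap K_V\subset Z'$. This contradicts the choice of $k$, and the induction is complete.
\end{proof}

\begin{thebibliography}{EMSS16}
\bibitem[BSZ13]{BSZ13} J. Bourgain, P. Sarnak and T. Ziegler, Disjointness of Moebius from horocycle flows. In: {\it From Fourier Analysis and Number Theory to Radon Transforms and Geometry}, Dev. Math. {\bf 28}, 67--83, Springer, New York, 2013.
\bibitem[Cas59]{Cas59} J.W.S. Cassels, {\it An Introduction to the Geometry of Numbers}, Springer-Verlag, Berlin, 1959.
\bibitem[COU01]{COU01} L. Clozel, H. Oh and E. Ullmo, Hecke operators and equidistribution of Hecke points, {\it Invent. Math.} {\bf 144} (2001), 327--351.
\bibitem[EMSS16]{EMSS16} M. Einsiedler, S. Mozes, N. Shah and U. Shapira, Equidistribution of primitive rational points on expanding horospheres, {\it Compos. Math.} {\bf 152} (2016), 667--692.
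\bibitem[EMV13]{EMV13} J.S. Ellenberg, P. Michel and A. Venkatesh, Linnik's ergodic method and the distribution of integer points on spheres. In: {\it Automorphic Representations and $L$-Functions}, 119--185, Tata Inst. Fund. Res., Mumbai, 2013.
\bibitem[Gal71]{Gal71} P.X. Gallagher, A larger sieve, {\it Acta Arith.} {\bf 18} (1971), 77--81.
\bibitem[GJ78]{GJ78} S. Gelbart and H. Jacquet, A relation between automorphic representations of $\GL(2)$ and $\GL(3)$, {\it Ann. Sci. \'Ecole Norm. Sup. (4)} {\bf 11} (1978), 471--542.
\bibitem[Gor07]{Gor07} A. Gorodnik, Open problems in dynamics and related fields, {\it J. Mod. Dyn.} {\bf 1} (2007), 1--35.
\bibitem[HV09]{HV09} H.A. Helfgott and A. Venkatesh, How small must ill-distributed sets be? In: {\it Analytic Number Theory: Essays in Honour of Klaus Roth}, 224--234, Cambridge Univ. Press, Cambridge, 2009.
\bibitem[Kat86]{Kat86} I. K\'atai, A remark on a theorem of H. Daboussi, {\it Acta Math. Hungar.} {\bf 47} (1986), 223--225.
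\bibitem[Kim26]{Kim26} K.-S. Kim, Mixing of ring class packets on quaternionic quotients, arXiv:2612.43346.
\bibitem[KY14]{KY14} B. Klingler and A. Yafaev, The Andr\'e--Oort conjecture, {\it Ann. of Math.} {\bf 180} (2014), 867--925.
\bibitem[MS03]{MS03} J. Marklof and A. Str\"ombergsson, Equidistribution of Kronecker sequences along closed horocycles, {\it Geom. Funct. Anal.} {\bf 13} (2003), 1239--1280.
\bibitem[MS13]{MS13} J. Marklof and A. Str\"ombergsson, Diameters of random circulant graphs, {\it Combinatorica} {\bf 33} (2013), 429--466.
\bibitem[Oh02]{Oh02} H. Oh, Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants, {\it Duke Math. J.} {\bf 113} (2002), 133--192.
\bibitem[Sch70]{Sch70} W.M. Schmidt, Simultaneous approximation to algebraic numbers by rationals, {\it Acta Math.} {\bf 125} (1970), 189--201.
\bibitem[Tao16]{Tao16} T. Tao, The logarithmically averaged Chowla and Elliott conjectures for two-point correlations, {\it Forum Math. Pi} {\bf 4} (2016), e8.
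\bibitem[Wal12]{Wal12} M.N. Walsh, The inverse sieve problem in high dimensions, {\it Duke Math. J.} {\bf 161} (2012), 2001--2022.
\end{thebibliography}

\end{document}
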